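# The continuum limit of planar kirigami

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the continuum theory of planar kirigami from nonlinear elasticity by Γ-convergence, for every periodic pattern with four quadrilateral panels and four parallelogram slits per cell. Limit deformations solve a nonlinear effective PDE. Their energy is a hinge-bending term plus an explicit gradient term. We also determine all soft modes of these patterns, and we find the sharp stiffness threshold for the auxetic checkerboard composites of Düll, Engl and Kreisbeck. The main observation is that the panel rotations satisfy a linear discrete Cauchy–Riemann equation, which is elliptic even when the effective PDE is hyperbolic.

## 1. Introduction

A planar kirigami is an elastic sheet cut into panels joined by thin necks. The standard example is the rotating squares pattern. The panels can counter-rotate uniformly at almost no cost; this is a *mechanism*. Under load the sheet deforms instead by a *soft mode*, in which the mechanism varies in space. The basic problem is to derive from elasticity which soft modes occur and what they cost.

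**Previous results.**

- Czajkowski, Coulais, van Hecke and Rocklin [3] proposed a conformal elasticity for rotating squares. Zheng, Niloy, Celli, Tobasco and Plucinsky [11] found an effective PDE for general parallelogram-slit patterns, and modelled their energy in [12]. These works use an ansatz or constitutive assumptions.
- Düll, Engl and Kreisbeck [5] proved a Γ-limit for checkerboard composites with $p$-growth and stiffness $\varepsilon^{-\beta}$, $\beta>2p-2$. Only affine maps survive. They asked whether this range is optimal and whether other limits occur below it.
- Li and Kohn [9] proved that the soft modes of spring models of rotating squares, Kagome and some related lattices are the compressive conformal maps. They left non-conformal patterns open. Their effective energy is zero on soft modes.
- Engl, Plucinsky and Tobasco [6] derived the energy of a single panel corner from nonlinear elasticity. They state that rigorously passing to the limit in the many-body problem for kirigami remains open, and announce work on it.

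**New results.** Theorem 1 carries out this passage to the limit in the regime where hinge bending and spatial modulation compete. It covers elliptic, hyperbolic and mixed-type patterns. Theorem 2 gives a closed formula for the soft modes of every pattern. Theorem 3 answers the question of [5]: the threshold is $\beta=p$.

## 2. Setting and results

We identify $\mathbb R^2$ with $\mathbb C$, and a number $a$ with the map $x\mapsto ax$. Thus $SO(2)=S^1$. A dot denotes the real scalar product.

### The pattern

The panels $P_k$, $k\in\mathbb Z^2$, are disjoint open convex quadrilaterals with centroids $c_k$. They satisfy $P_{k+2j}=P_k+Tj$ for an invertible matrix $T$. Put $Y=T[0,1)^2$. *Periodic* means invariant under $2\mathbb Z^2$. A panel is *even* or *odd* according to the parity of $k_1+k_2$.

A *hinge* is a pair $h=kl$ of nearest neighbours with $k$ even. The two panels share a vertex $x_h$. Let $\mathcal H$ be the eight hinges of one period.

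Let $d=e_1+e_2$. The panels $P_n,P_{n+e_1},P_{n+d},P_{n+e_2}$ enclose *slit* $n$. It is a parallelogram whose successive sides, on these four panels, are $s_n,s_n',-s_n,-s_n'$. Slits may degenerate to cuts, provided one counter-rotation opens them all. That is, there is $\omega\in S^1$ such that, with $\omega_k=1$ for even $k$ and $\omega_k=\omega$ for odd $k$,
$$\operatorname{Im}\big(\overline{\omega_ns_n}\;\omega_{n+e_1}s_n'\big)>0\quad\text{for all }n.\tag{1}$$
For open slits labelled counterclockwise, take $\omega=1$.

These patterns are centrally symmetric, as noted in [11]. Put the origin at the centre of slit $0$ and let $\iota k=d-k$. The map $\iota$ preserves parity. It sends each side of slit $n$ to the opposite side of slit $-n$, which is a translate of slit $n$. So $x_h+x_{\iota h}$ agrees at the two ends of every side, and it vanishes on slit $0$. Hence $P_{\iota k}=-P_k$.

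Given $a,b\in\mathbb C$, we always write $m_k=a$ for even $k$ and $m_k=b$ for odd $k$. Opposite sides of a slit lie on panels of equal parity. Therefore there are maps $\Phi_k(x)=m_kx+\text{const}$ that agree at all hinges. They are unique up to a common translation. Normalize them by $\Phi_0(c_0)+\Phi_d(c_d)=0$. Uniqueness and linearity give
$$\Phi_k(x)=m_k(x-c_k)+F(a,b)c_k+(a-b)\pi_k,\qquad F(a,b)=a\mathsf A+b\mathsf B.\tag{2}$$
Here $\mathsf A,\mathsf B$ are real $2\times2$ matrices with $\mathsf A+\mathsf B=I$, and $\pi$ is periodic with $\pi_{\iota k}=-\pi_k$. The mechanisms are the case $a,b\in S^1$.

### The elastic sheet

Near $x_h$, the even and odd panels coincide with sectors $x_h+\Sigma_h^0$ and $x_h+\Sigma_h^1$. Fix Lipschitz domains $D_h\subset B_1$, periodic in $h$, that meet both sectors. We assume that for small $\delta$ the *necks* $x_h+\delta D_h$ are disjoint and meet no third panel. This is automatic for open slits.

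Let $\Omega$ be a bounded domain that is strictly star-shaped: $\overline\Omega-x_0\subset t(\Omega-x_0)$ for some $x_0$ and all $t>1$. The sheet $\Omega_\varepsilon$ consists of the panels $\varepsilon P_k\subset\Omega$ and the necks $\varepsilon(x_h+\delta D_h)$ between them. Its energy is
$$\mathcal E_\varepsilon(u)=\int_{\Omega_\varepsilon}W(\nabla u)\,dx,\qquad u\in H^1(\Omega_\varepsilon;\mathbb R^2).$$
The density $W$ is frame-indifferent and satisfies
$$c\operatorname{dist}^2(H,SO(2))\le W(H)\le C\operatorname{dist}^2(H,SO(2)),$$
$$|W(H)-W(H')|\le C(1+|H|+|H'|)|H-H'|,\qquad W(I+H)=W_2(H)+o(|H|^2),$$
where $W_2$ is a quadratic form. Throughout, $\varepsilon\to0$, $\delta=\delta_\varepsilon\to0$ and $L=\log(1/\delta)$.

We write $u_\varepsilon\to y$ if $\sum_k\int_{U\cap\varepsilon P_k}|u_\varepsilon-y|^2\to0$ for all $U\Subset\Omega$. We write $u_\varepsilon\to(y,a,b)$ if also $\sum_k\int_{U\cap\varepsilon P_k}|\nabla u_\varepsilon-m_k|^2\to0$.

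### The limit energy

*Bending a hinge.* Let $N_h=\Sigma_h^0\cup D_h\cup\Sigma_h^1$. For $z\in S^1$, let $w_h(z)$ be the infimum of $\int_{N_h}W(\nabla v)$ over maps that satisfy $\nabla v=I$ on $\Sigma_h^0$ and $\nabla v=z$ on $\Sigma_h^1$ outside some bounded set. Put $w=|Y|^{-1}\sum_{h\in\mathcal H}w_h$.

*Pulling on a hinge.* Define the Young modulus in the unit direction $e$ by $\frac12\mathsf E(e)=\min\{W_2(H):e\cdot He=1\}$. Set
$$K_\Sigma=\int_{\Sigma\cap S^1}\mathsf E(e)\,e\otimes e\,d\varphi,\qquad M_h(a,b)=aK_{\Sigma_h^0}^{-1}a^T+bK_{\Sigma_h^1}^{-1}b^T.$$
The matrix $K_\Sigma$ is the Flamant stiffness of a wedge [6].

*The cell problem.* For $Z:\mathbb Z^2\to\mathbb C$ and an edge field $G_{kl}=-G_{lk}\in\mathbb C$, put
$$(\mathcal DZ)_n=s_n(Z_{n+d}-Z_n)+s_n'(Z_{n+e_2}-Z_{n+e_1}),$$
$$(\operatorname{curl}G)_n=G_{n,n+e_1}+G_{n+e_1,n+d}+G_{n+d,n+e_2}+G_{n+e_2,n}.$$
Let $a,b\in S^1$, and let $\mathbf a:\mathbb R^2\to ia\mathbb R$ and $\mathbf b:\mathbb R^2\to ib\mathbb R$ be linear. They stand for $\nabla a$ and $\nabla b$. Write $\mathbf m_k$ for $\mathbf a$ or $\mathbf b$ according to parity, and consider
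$$Z_k=\mathbf m_k[c_k]+im_k\tau_k,\qquad\tau\text{ real and periodic},\quad\tau_{\iota k}=-\tau_k.\tag{3}$$
Then $\mathcal DZ$ is periodic; let $\langle\mathcal DZ\rangle$ be its mean. Define
$$Q(a,b;\mathbf a,\mathbf b)=\min_{\tau,\ G\text{ periodic}}\Big\{\frac1{2|Y|}\sum_{h\in\mathcal H}G_h\cdot M_h(a,b)^{-1}G_h:\ \operatorname{curl}G=\mathcal DZ-\langle\mathcal DZ\rangle\Big\}.\tag{4}$$
This is a least-squares problem in 18 real unknowns. Finally, let
$$\mathcal A=\{(y,a,b):\ a,b\in H^1_{\rm loc}(\Omega;S^1),\ y\in H^2_{\rm loc}(\Omega;\mathbb R^2),\ \nabla y=F(a,b)\},$$
$$\mathcal E_0(y,a,b)=\int_\Omega Q(a,b;\nabla a,\nabla b)+\kappa\,w(\bar ab)\,dx\quad\text{on }\mathcal A,$$
and $\mathcal E_0=+\infty$ otherwise. The constraint $\nabla y=F(a,b)$ is the effective PDE of [11].

### The theorems

**Theorem 1 (continuum limit).** *Assume*
$$L\delta^2/\varepsilon^2\to\kappa\in[0,\infty),\qquad\log\delta/\log\varepsilon\to1.\tag{5}$$
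*The second condition is automatic if $\kappa>0$. Then $L\varepsilon^{-2}\mathcal E_\varepsilon$ Γ-converges to $\mathcal E_0$. More precisely:*

1. *If $L\varepsilon^{-2}\mathcal E_\varepsilon(u_\varepsilon)$ is bounded, then, after subtracting constants, a subsequence converges to an element of $\mathcal A$.*
2. *If $u_\varepsilon\to(y,a,b)$, then $\liminf L\varepsilon^{-2}\mathcal E_\varepsilon(u_\varepsilon)\ge\mathcal E_0(y,a,b)$.*
3. *Each $(y,a,b)\in\mathcal A$ is the limit of a sequence with $L\varepsilon^{-2}\mathcal E_\varepsilon(u_\varepsilon)\to\mathcal E_0(y,a,b)$.*
4. *On $\mathcal A$, the integral $\int_\Omega Q$ vanishes only for mechanisms, that is, for constant $a$ and $b$.*

As usual, minimum values and almost minimizers therefore converge under interior forcing such as $\sum_k\int_{U\cap\varepsilon P_k}|u-y_0|^2$.

For the checkerboard of unit squares made of an isotropic material, $y$ is holomorphic. We show in Section 6 that, for non-affine $y$,
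$$Q=\frac{(\pi^2-4)\,\mathsf E}{64\pi}\;\frac{(2|y'|^2-1)^2}{|y'|^2\,(1-|y'|^2)}\;|y''|^2.\tag{6}$$

Every smooth map can be attained with energy $O(1/L)$; see Section 7. In the spirit of [9], call $y$ a *soft mode* if there are $u_\varepsilon\to y$ with $L\mathcal E_\varepsilon(u_\varepsilon)\to0$. The function $\det F(a,b)$ is a Hermitian form, so for some $\nu\in\mathbb C$,
$$\det F(a,b)=|a|^2\det\mathsf A+|b|^2\det\mathsf B+2\operatorname{Re}(\nu\bar ab).$$

**Theorem 2 (soft modes).** *Let $\varepsilon,\delta\to0$ at arbitrary rates. Then $y$ is a soft mode if and only if $y\in W^{1,\infty}_{\rm loc}$ and $\nabla y\in\widehat{\mathcal K}$ a.e. Here $\widehat{\mathcal K}$ is the set of matrices $F(a,b)$ with $|a|,|b|\le1$ and*
$$\big|(1-|a|^2)\det\mathsf A+(1-|b|^2)\det\mathsf B\big|\le2|\nu|\sqrt{(1-|a|^2)(1-|b|^2)}.\tag{7}$$
*It equals the set $\mathcal K=F(S^1\times S^1)$ of mechanism gradients if and only if $\mathsf A$ is a complex multiple of $I$.*

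So for non-conformal patterns, softness alone does not imply the effective PDE.

The last theorem concerns the model of [5], with $p>2$ and $\Omega$ any bounded Lipschitz domain. The stiff phase is $\varepsilon$ times the $\mathbb Z^2$-periodic extension of $(0,\lambda)^2\cup(\lambda,1)^2$. Its density vanishes on $SO(2)$ and is at least $c\varepsilon^{-\beta}\operatorname{dist}^p(\cdot,SO(2))$. The remaining rectangles have a density $W_{\rm soft}$ with the growth conditions of [5] and polyconvex envelope $W_{\rm soft}^{\rm qc}$. Deformations lie in $W^{1,p}(\Omega)$, have mean zero, preserve orientation and satisfy the Ciarlet–Nečas condition.

**Theorem 3 (sharp threshold).**

1. *For every $\beta>p$, the conclusion of [5, Theorem 1.1] holds. The Γ-limit is finite only on affine maps with gradient $\lambda a+(1-\lambda)b$, where $a,b\in S^1$ and $a\cdot b\ge0$. Its density is the minimum over such representations of*
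$$\lambda(1-\lambda)\big(W_{\rm soft}^{\rm qc}(ae_1|be_2)+W_{\rm soft}^{\rm qc}(be_1|ae_2)\big).$$
2. *Let $\beta\le p$, and let the stiff density be at most $C\varepsilon^{-\beta}\operatorname{dist}^p(\cdot,SO(2))$ in a fixed neighbourhood of $SO(2)$. Let $y$ have mean zero and be holomorphic and injective near $\overline\Omega$, with $\lambda^2+(1-\lambda)^2<|y'|^2<1$. Then $y$ is a uniform limit of admissible deformations of bounded energy.*

**Scope.** As in [9], Theorems 1 and 2 do not model contact between panels. Compactness and lower bounds remain true under any additional constraint. Star-shapedness is used only for upper bounds. We do not identify the limit energy outside the regime (5).

## 3. Discrete rigidity

Write $|\nabla Z|_n^2=|Z_{n+d}-Z_n|^2+|Z_{n+e_2}-Z_{n+e_1}|^2$. The next lemma is the energy–area identity of discrete complex analysis [1, 10], in the form we need.

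**Lemma 4.** *If $Z$ has finite support, then $\sum_n|\nabla Z|_n^2\le C\sum_n|(\mathcal DZ)_n|^2$. The same holds for periodic $Z$, with sums over one period.*

*Proof.* Put $X_n=(Z_{n+d}-Z_n)/\omega_n$ and $X_n'=(Z_{n+e_2}-Z_{n+e_1})/\omega_{n+e_1}$. Then
$$X_n'=\zeta_nX_n+\frac{(\mathcal DZ)_n}{\omega_{n+e_1}s_n'},\qquad\zeta_n=-\frac{\omega_ns_n}{\omega_{n+e_1}s_n'}.$$
By (1), $\operatorname{Im}\zeta_n>0$. Hence
$$c|\nabla Z|_n^2\le\operatorname{Im}(\bar X_nX_n')+C|(\mathcal DZ)_n|^2.\tag{8}$$
Let $z_1,\dots,z_4$ be the successive values of $Z_k/\omega_k$ around slit $n$. Then $\operatorname{Im}(\bar X_nX_n')=\sum_j\operatorname{Im}(\bar z_jz_{j+1})$. In the sum over $n$, each edge occurs once in each direction, so these terms cancel. ∎

Assign a rigid motion $\rho_k(x)=R_k(x-c_k)+t_k$ to each panel of the sheet. Define the *gaps* $g_{kl}=\rho_l(x_h)-\rho_k(x_h)$. Adding the increments around a slit gives the exact identity
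$$\mathcal DR=\operatorname{curl}g.\tag{9}$$
So the rotations, viewed as complex numbers, are discrete holomorphic up to the gaps.

For a quantity $f$ indexed by panels or hinges and a fixed index $k$, let $[f_k]$ be the function equal to $f_{k+2j}$ on $\varepsilon(Tj+Y)$. Put
$$a_\varepsilon=[R_0],\qquad b_\varepsilon=[R_{e_1}],\qquad\gamma_\varepsilon^2=\varepsilon^2\sum_h|g_h|^2.$$
Let $m_{k,\varepsilon}$ be $a_\varepsilon$ or $b_\varepsilon$ according to parity. Let $y_\varepsilon$ be the piecewise affine interpolant of the values $\varepsilon t_{2j}$ at the points $\varepsilon Tj$.

**Proposition 5.**

*(a) For $U\Subset\Omega$, fixed $k$ and small $\varepsilon$,*
$$\|[R_k]-m_{k,\varepsilon}\|_{L^2(U)}+\|\nabla y_\varepsilon-F(a_\varepsilon,b_\varepsilon)\|_{L^2(U)}\le C_{U,k}(\varepsilon+\gamma_\varepsilon).$$

*(b) Suppose $\gamma_\varepsilon=O(\varepsilon)$. After subtracting constants and passing to a subsequence, $(y_\varepsilon,a_\varepsilon,b_\varepsilon)\to(y,a,b)\in\mathcal A$ and $[g_h]/\varepsilon\rightharpoonup G_h$ in $L^2_{\rm loc}$. At almost every point, $G$ is periodic and $\operatorname{curl}G=\mathcal DZ$ for some $Z$ of the form (3) with $(\mathbf a,\mathbf b)=(\nabla a,\nabla b)$.*

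*(c) Let $a,b\in H^1_{\rm loc}(\Omega;S^1)$. If at almost every point some such $Z$ satisfies $\mathcal DZ=0$, then $a$ and $b$ are constant.*

*Proof.* (a) Take $\chi\in C_c^\infty(\Omega;[0,1])$ equal to $1$ on a neighbourhood $U'$ of $\overline U$. Apply Lemma 4 to $Z_k=\chi(\varepsilon c_k)R_k$. By (9), $|\mathcal DZ|\le|\operatorname{curl}g|+C\varepsilon$, and only $O(\varepsilon^{-2})$ slits contribute. Thus
$$\varepsilon^2\sum_{\varepsilon c_n\in U''}|\nabla R|_n^2\le C(\gamma_\varepsilon^2+\varepsilon^2)\qquad\text{for }U\Subset U''\Subset U'.$$
Panels of equal parity are joined by diagonal steps, so the first bound follows.

For the second, sum the identity
$$t_l-t_k=R_k(x_h-c_k)+R_l(c_l-x_h)+g_{kl}$$
along the two steps from $2j$ to $2j+2e_i$. If the rotations are replaced by $a_\varepsilon,b_\varepsilon$ and the gaps by zero, the sum becomes $F(a_\varepsilon,b_\varepsilon)Te_i$, by (2). The error is controlled by the first bound and $\gamma_\varepsilon$.

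(b) By (a), the lattice difference quotients of $a_\varepsilon$ and $b_\varepsilon$ are bounded in $L^2_{\rm loc}$. So their piecewise affine interpolants are bounded in $H^1_{\rm loc}$. Rellich's theorem and (a) give the limit in $\mathcal A$.

Let $Z_k$ be the weak limit of $([R_k]-m_{k,\varepsilon})/\varepsilon$. Since $([R_k]-m_{k,\varepsilon})\cdot([R_k]+m_{k,\varepsilon})=0$, we have $Z_k\in im_k\mathbb R$. Shifting an index by $2j$ translates the bracket by $\varepsilon Tj$. Hence $G$ is periodic and $Z_{k+2j}-Z_k=\nabla m_k[Tj]$.

It follows that $Z_k=\nabla m_k[c_k]+im_k\tau_k$ with $\tau$ real and periodic. On each parity class $\tau$ takes two values, which $\iota$ interchanges. Subtracting their mean gives the form (3) and does not change $\mathcal DZ$. Now divide (9) by $\varepsilon$ and pass to the limit.

(c) The two terms of $(\mathcal DZ)_n$ lie on the lines $im_ns_n\mathbb R$ and $im_{n+e_1}s_n'\mathbb R$. Unless $\bar ab$ belongs to a certain finite set, these lines differ for every $n$. Then both terms vanish, and $\nabla a=\nabla b=0$. On the preimage of that finite set, $\nabla(\bar ab)=0$ a.e. So $\bar a\nabla a=\bar b\nabla b$ a.e. in $\Omega$.

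Consequently $Z_k=im_k(\ell\cdot k+\theta_k)$ with $\ell\in\mathbb R^2$ and $\theta$ real and periodic. Put $u=\ell\cdot d$, $v=\ell\cdot(e_2-e_1)$, $s=\theta_d-\theta_0$ and $t=\theta_{e_2}-\theta_{e_1}$. The sum of $\operatorname{Im}(\bar X_nX_n')$ over $n=0,d,e_1,e_2$ is $\operatorname{Im}(\bar ab\bar\omega)$ times
$$(u+s)(v+t)+(u-s)(v-t)-(u+t)(v+s)-(u-t)(v-s)=0.$$
By (8), $\nabla Z=0$. Hence $\nabla a=\nabla b=0$. ∎

## 4. The energy of one hinge

We use geometric rigidity. On a bounded Lipschitz domain and for $1<p<\infty$,
$$\min_{R\in SO(2)}\|\nabla v-R\|_{L^p}\le C\|\operatorname{dist}(\nabla v,SO(2))\|_{L^p},$$
with $C$ invariant under dilations ([7]; see [2] for $p\ne2$). By chaining through overlaps, this estimate and Poincaré's inequality also hold on connected finite unions of Lipschitz domains.

Rescale by $v(x)=u(\varepsilon x)/\varepsilon$, so that $\mathcal E_\varepsilon(u)=\varepsilon^2\int W(\nabla v)$. Choose rigid motions $\rho_k$ such that $f_k=v-\rho_k$ satisfies
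$$\|f_k\|_{H^1(P_k)}^2\le C\int_{P_k}W(\nabla v).\tag{10}$$
Let $\eta_h$ be the energy of $v$ in the two panels and the neck of $h$. Then $\sum_h\eta_h\le4\varepsilon^{-2}\mathcal E_\varepsilon(u)$.

Fix $r_0$ so small that the regions $N_h^\delta=(x_h+\delta N_h)\cap B_{r_0}(x_h)$ are disjoint subsets of the rescaled sheet. Put
$$\Psi_h(a,b,g)=\tfrac12g\cdot M_h(a,b)^{-1}g+\kappa w_h(\bar ab).$$
We will use the rule for two springs in series:
$$\tfrac12g\cdot M_h(a,b)^{-1}g=\min\big\{\tfrac12\xi^0\cdot K_{\Sigma_h^0}\xi^0+\tfrac12\xi^1\cdot K_{\Sigma_h^1}\xi^1:\ b\xi^1-a\xi^0=g\big\}.\tag{11}$$
In this section we take $x_h=0$ and write $x=re$ with $e=e^{i\varphi}$. Put $\ell=\log(r_0/\varepsilon)$. Under (5), we have $\delta=o(\varepsilon)$, $\log(\varepsilon/\delta)=o(L)$ and $\ell/L\to1$.

**Lemma 6 (lower bound).**

*(a) $|g_h|^2\le CL\eta_h$.*

*(b) Assume (5) and fix $\Lambda$. Uniformly over maps with $\eta_h\le\Lambda\varepsilon^2/L$,*
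$$\frac L{\varepsilon^2}\int_{N_h^\delta}W(\nabla v)\ge\Psi_h(R_k,R_l,g_h/\varepsilon)-o(1).$$

*Proof.* Write $\eta=\eta_h$. Let $\langle f_k\rangle_r$ be the mean of $f_k$ over the arc of radius $r$ in its sector. Radial integration and the trace theorem give
$$|\langle f_k\rangle_r-\langle f_k\rangle_{r'}|\le C\sqrt{\eta\log(r'/r)}\quad(r<r'\le r_0),\qquad|\langle f_k\rangle_{r_0}|\le C\sqrt\eta.\tag{12}$$
By the scale-invariant trace and Poincaré inequalities, the mean of $|f_k-\langle f_k\rangle_r|$ over the arc is at most $C\sqrt\eta$. The same bounds hold for $f_l$.

(a) Rigidity on $\delta(N_h\cap B_1)$, together with (10), shows that $\nabla v$ is within $C\sqrt\eta$ of both $R_k$ and $R_l$ in $L^2$ of this set. So $\delta|R_k-R_l|\le C\sqrt\eta$. Moreover, the means of $v-\rho_k$ over the two arcs of radius $\delta$ differ by at most $C\sqrt\eta$. On $\Sigma_h^1$ we have $v-\rho_k=f_l+g_h+(R_l-R_k)x$. Therefore
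$$g_h=\langle f_k\rangle_\delta-\langle f_l\rangle_\delta+O(\sqrt\eta).\tag{13}$$
With (12), this proves (a).

(b) *The region $r>\varepsilon$.* Put $\xi^0=-\bar R_k\langle f_k\rangle_\varepsilon$ and $\xi^1=-\bar R_l\langle f_l\rangle_\varepsilon$. By (12) and (13), both are $O(\varepsilon)$, and $g_h=R_l\xi^1-R_k\xi^0+o(\varepsilon)$.

Consider $V=\Sigma_h^0\cap\{\varepsilon<r<r_0\}$. Write $\xi=\xi^0$, $K=K_{\Sigma_h^0}$ and $H=\bar R_k\nabla f_k$, so that $W(\nabla v)=W(I+H)$. Integrating along rays and using the bounds on the arcs gives
$$\int_V\mathsf E(e)\,(e\cdot He)\,\frac{e\cdot\xi}r\,dx=\xi\cdot K\xi+O(|\xi|\sqrt\eta)=\xi\cdot K\xi+o(\varepsilon^2).$$
Since $|\xi|/r\le C$ on $V$, the set $\{|H|>L^{-1/2}\}$ contributes at most $C\sqrt L\,\eta=o(\varepsilon^2)$ to this integral. On its complement, the expansion of $W$ and Young's inequality give
$$L\,W(I+H)\ge\mathsf E(e)(e\cdot He)\frac{e\cdot\xi}r-\frac{\mathsf E(e)(e\cdot\xi)^2}{2Lr^2}-o(L)|H|^2.$$
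Integrating, we find
$$L\int_VW(\nabla v)\ge\Big(1-\frac\ell{2L}\Big)\xi\cdot K\xi-o(\varepsilon^2)=\tfrac12\xi\cdot K\xi-o(\varepsilon^2).$$
The other sector is treated in the same way. By (11), we obtain the first term of $\Psi_h$.

*The region $r<\varepsilon$.* The number of disjoint dyadic annuli between radii $\delta$ and $\varepsilon$ tends to infinity. On one of them, the integrals of $|\nabla f_k|^2$ and $|\nabla f_l|^2$ are $o(\eta)$. Across that annulus, cut $f_k$ and $f_l$ off to their mean values, and continue the map rigidly to infinity. By Poincaré's inequality, the new map has energy $o(\eta)$ in the annulus.

After a rotation and a rescaling by $\delta$, the new map is a competitor for $w_h(\bar R_kR_l)$. So the energy of $v$ in $\{r<\varepsilon\}$ is at least $\delta^2w_h(\bar R_kR_l)-o(\eta)$. Since $w_h$ is bounded (Lemma 7), this gives the second term of $\Psi_h$. ∎

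Let $J_h(a,b,g)$ be the infimum of $\int_{N_h^\delta}W(\nabla v)$ over maps equal to $ax$ and $bx+g$ on the outer arcs of $\Sigma_h^0$ and $\Sigma_h^1$ respectively.

**Lemma 7 (upper bound).** *The function $w_h$ is bounded and Lipschitz, and*
$$J_h(a,b,g)\le C(\delta^2+|g|^2/L).\tag{14}$$
*Under (5), if $(a_\varepsilon,b_\varepsilon,g_\varepsilon)\to(a,b,g)$ in $S^1\times S^1\times\mathbb C$, then*
$$\limsup L\varepsilon^{-2}J_h(a_\varepsilon,b_\varepsilon,\varepsilon g_\varepsilon)\le\Psi_h(a,b,g).$$

*Proof.* Let $\chi(r)$ be a smooth cutoff equal to $0$ for $r\le1$ and to $1$ for $r\ge2$. For $|\theta|\le\pi$, the *twist map* equal to $e^{i\theta\chi(r)}x$ on $\Sigma_h^1$ and to $x$ elsewhere shows that $w_h$ is bounded.

For (14), write $b=ae^{i\theta}$. Use the map
$$ae^{i\theta\chi(r/\delta)}x+g\,\frac{\log_+(r/\delta)}{\log(r_0/\delta)}\quad\text{on }\Sigma_h^1,$$
and $ax$ elsewhere.

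Next let $v$ be a competitor for $w_h(z)$, with mean $v_0$ over $\Sigma_h^1\cap\{1<r<2\}$. Adding $(z'\bar z-1)\chi(r)(v-v_0)$ on $\Sigma_h^1$ gives a competitor for $w_h(z')$. By frame indifference, the energy changes only in $\{1<r<2\}$. By Poincaré's inequality, it changes by at most $C|z-z'|(1+\int W(\nabla v))$. So $w_h$ is Lipschitz.

For the last claim, fix a nearly optimal competitor for $w_h(\bar ab)$. Modify it as above to fit $\bar a_\varepsilon b_\varepsilon$, rotate it by $a_\varepsilon$ and rescale it by $\delta$. For $r\ge\varepsilon$ it equals $a_\varepsilon x$ or $b_\varepsilon x$, up to constants of size $O(\delta)=o(\varepsilon)$. By (11), it remains to displace each outer arc by a given $\xi=O(\varepsilon)$, in the frame of its panel, at a cost $(\frac12\xi\cdot K\xi+o(\varepsilon^2))/L$.

Choose $\psi(\varphi)$, vanishing at one edge of the sector, so that $\psi'$ minimizes $W_2(\xi\otimes e+\psi'\otimes e^\perp)$. The form $W_2$ depends only on the symmetric part of its argument, so the minimum is $\frac12\mathsf E(e)(\xi\cdot e)^2$. Also $|\psi|+|\psi'|\le C|\xi|$. For $\varepsilon<r<r_0$, use the displacement
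$$f=\ell^{-1}\big(\xi\log(r/\varepsilon)+\chi(r/\varepsilon)\chi(r_0/r)\psi(\varphi)\big).$$
Then $|\nabla f|\le C|\xi|/(\ell r)\le C/\ell\to0$, so the expansion of $W$ applies uniformly. The two cutoff regions cost $O(\varepsilon^2/\ell^2)$. The rest costs $(1+o(1))\,\xi\cdot K\xi/(2\ell)$, as required. ∎

## 5. Proof of Theorem 1

### Compactness

Choose $\rho_k$ as in (10). Lemma 6(a) gives
$$\gamma_\varepsilon^2\le CL\,\mathcal E_\varepsilon(u_\varepsilon).\tag{15}$$
Whenever the right side is bounded, (10) and the formula for $t_l-t_k$ show that $u_\varepsilon-y_\varepsilon$ and $\nabla u_\varepsilon-R_k$ tend to zero in $L^2$ on the panels in any $U\Subset\Omega$. Part 1 now follows from Proposition 5.

### Lower bound

We may assume that $L\varepsilon^{-2}\mathcal E_\varepsilon(u_\varepsilon)$ converges to a finite limit, and that the convergences of Proposition 5(b) hold. Choose $\Lambda_\varepsilon\to\infty$ so slowly that the error in Lemma 6(b) still tends to zero.

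Let $\chi_h=1$ if $\eta_h\le\Lambda_\varepsilon\varepsilon^2/L$, and $\chi_h=0$ otherwise. At most $C\varepsilon^{-2}/\Lambda_\varepsilon$ hinges have $\chi_h=0$. So $[\chi_h]\to1$ locally in measure. For $U\Subset\Omega$, Lemma 6(b) gives
$$\frac L{\varepsilon^2}\mathcal E_\varepsilon(u_\varepsilon)\ge\frac1{|Y|}\sum_{h=kl\in\mathcal H}\int_U[\chi_h]\,\Psi_h\big([R_k],[R_l],[g_h]/\varepsilon\big)\,dx-o(1).$$
The terms containing $w_h$ converge by continuity. The vectors $[\chi_h]M_h([R_k],[R_l])^{-1/2}[g_h]/\varepsilon$ converge weakly in $L^2(U)$ to $M_h(a,b)^{-1/2}G_h$.

The curl of a periodic field has mean zero. So $\operatorname{curl}G=\mathcal DZ$ makes $(\tau,G)$ admissible in (4). Weak lower semicontinuity and $U\uparrow\Omega$ prove part 2.

### The optimal cell field

For periodic $Z$ we have $\langle\mathcal DZ\rangle=0$, because the coefficient of $Z_k$ is the sum of the sides of $P_k$. So if $\mathbf a=\mathbf b=0$ and $G=0$, Lemma 4 forces $\tau=0$. The cost in (4) is therefore strictly convex on the constraint set.

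Every periodic function of mean zero is the curl of a periodic field. Hence (4) has a unique minimizer $(\tau,G^*)$. It is linear in $(\mathbf a,\mathbf b)$ and continuous in all the data.

Replacing $G_h$ by $G_{\iota h}$ changes $(\operatorname{curl}G)_n$ into $(\operatorname{curl}G)_{-n}$, which is the same by periodicity. It also preserves the cost, since $K_{-\Sigma}=K_\Sigma$. By uniqueness,
$$G^*_{\iota h}=G^*_h.\tag{16}$$
This symmetry lets us realize $G^*$ without solving the linearized effective PDE.

### Upper bound

*Step 1: reduction.* Dilate $(y,a,b)$ about $x_0$ by a factor $t>1$. This does not increase $\int_\Omega Q$. As $t\downarrow1$, the fields and $\int_\Omega w$ converge. By a diagonal argument, we may assume that $a,b\in H^1(\Omega')$ and $\nabla y=F(a,b)$ on a neighbourhood $\Omega'$ of $\overline\Omega$. The pointwise minimizers $(\tau,G^*)$ then lie in $L^2(\Omega')$.

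*Step 2: the rigid motions.* Let $f^\varepsilon$ denote mollification at scale $\varepsilon$. We use the following sampling fact. For $f\in L^2$, the function equal to $f^\varepsilon(\varepsilon Tj+\varepsilon z)$ on $\varepsilon(Tj+Y)$ converges to $f$ in $L^2_{\rm loc}$, uniformly for bounded $z$. Indeed, these operators are uniformly bounded, and the claim is clear for continuous $f$.

Since $F$ is linear, $\nabla y^\varepsilon=F(a^\varepsilon,b^\varepsilon)$ exactly. As in the Schoen–Uhlenbeck approximation argument, Poincaré's inequality gives
$$0\le1-|a^\varepsilon(x)|^2\le C\int_{B_\varepsilon(x)}|\nabla a|^2.$$
The right side tends to zero uniformly, and its sum over the points $x=\varepsilon c_k$ is bounded. Hence $\sum_k(1-|a^\varepsilon(\varepsilon c_k)|)^2\to0$. The same holds for $b$.

Let $\sigma_k\in L^2(\Omega')$ be periodic in $k$; it will be chosen in Step 4. Define
$$R_k=\frac{m_k^\varepsilon}{|m_k^\varepsilon|}e^{i\varepsilon\tau_k^\varepsilon},\qquad t_k=\varepsilon^{-1}y^\varepsilon+(a^\varepsilon-b^\varepsilon)\pi_k+\varepsilon\sigma_k^\varepsilon,$$
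with all functions evaluated at $\varepsilon c_k$. Since $\varepsilon|\tau_k^\varepsilon(x)|\le C\|\tau_k\|_{L^2(B_\varepsilon(x))}\to0$ uniformly, we obtain
$$[R_k-m_k^\varepsilon(\varepsilon c_k)]/\varepsilon\to im_k\tau_k\quad\text{in }L^2_{\rm loc}.\tag{17}$$

*Step 3: the gaps.* Fix $h=kl$ and put $z_k=c_k-x_h$, so that $\rho_k(x_h)=t_k-R_kz_k$. Expand the mollified functions about $\varepsilon x_h$, with integral remainders. The terms of order $\varepsilon^{-1}$ and $1$ are
$$\varepsilon^{-1}y^\varepsilon+F(a^\varepsilon,b^\varepsilon)z_k+(a^\varepsilon-b^\varepsilon)\pi_k-m_k^\varepsilon z_k=\varepsilon^{-1}y^\varepsilon+\Phi_k(x_h)-F(a^\varepsilon,b^\varepsilon)x_h.$$
Here $\Phi$ is given by (2) with parameters $(a^\varepsilon,b^\varepsilon)(\varepsilon x_h)$. These terms are the same for $k$ and $l$, so they cancel in the gap.

By the sampling fact and (17), $[g_{kl}]/\varepsilon\to G^0_{kl}+\sigma_l-\sigma_k$ strongly in $L^2_{\rm loc}$. Here $G^0_{kl}=j_{l,h}-j_{k,h}$, with
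$$j_{k,h}=\tfrac12\nabla^2y[z_k,z_k]+\pi_k\nabla(a-b)[z_k]-z_k\nabla m_k[z_k]-im_k\tau_kz_k.$$
The field $G^0$ is periodic. Under $\iota$, each of $z_k,\pi_k,\tau_k$ changes sign, so $G^0_{\iota h}=G^0_h$. Passing to the limit in (9) gives $\operatorname{curl}G^0=\mathcal DZ$. In particular,
$$\langle\mathcal DZ\rangle=0\quad\text{a.e.}\tag{18}$$

*Step 4: the choice of $\sigma$.* By (18), $G^*-G^0$ is curl-free. So $(G^*-G^0)_{kl}=\sigma_l-\sigma_k$ for a unique $\sigma$ with $\sigma_0=0$. By periodicity, $\sigma_{k+2j}=\sigma_k+\mu(j)$ with $\mu$ additive.

Both $G^*$ and $G^0$ are invariant under $\iota$, so $\sigma_{\iota k}-\sigma_k$ is independent of $k$. Replacing $k$ by $k+2j$ changes this quantity by $-2\mu(j)$. Hence $\mu=0$, and $\sigma$ is periodic. With this choice, $[g_h]/\varepsilon\to G_h^*$ strongly.

*Step 5: the deformation.* Set $v=\rho_k$ on each panel outside the regions $N_h^\delta$. Inside them, use almost minimizers for $J_h(R_k,R_l,g_h)$. Let $u_\varepsilon(x)=\varepsilon v(x/\varepsilon)$. For $\overline\Omega\subset U\Subset\Omega'$,
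$$\frac L{\varepsilon^2}\mathcal E_\varepsilon(u_\varepsilon)\le\frac1{|Y|}\sum_{h\in\mathcal H}\int_U\frac L{\varepsilon^2}J_h([R_k],[R_l],[g_h])\,dx+o(1).$$
By (14), the integrands are bounded by $C(1+|[g_h]/\varepsilon|^2)$, which converges in $L^1(U)$. Apply Lemma 7 and Fatou's lemma along a.e. convergent subsequences. The upper limit is at most $\int_U(Q+\kappa w)$. Now let $U\downarrow\overline\Omega$; star-shapedness gives $|\partial\Omega|=0$.

Since $v=\rho_k$ on a fixed open part of $P_k$, rigidity shows that (10) holds for these $\rho_k$. Thus $u_\varepsilon\to(y,a,b)$, and part 3 follows.

### Nondegeneracy

The derivation of (18) is local, so (18) holds for every element of $\mathcal A$. If $Q=0$ a.e., then $G^*=0$ and hence $\mathcal DZ=0$ a.e. Proposition 5(c) gives part 4. ∎

## 6. Rotating squares: proof of (6)

For the checkerboard of unit squares, $c_k=c_0+(1+i)k_1+(i-1)k_2$, $s_n=1$, $s_n'=i$ and $|Y|=8$. Also $\mathsf A=\mathsf B=I/2$, so $y'=(a+b)/2$ is holomorphic.

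For $\tau=0$, $\mathcal DZ$ equals $\zeta=2(\partial_2a-i\partial_1b)$ on even slits and $-\zeta$ on odd slits. For general $\tau$, its values on the two even slits of a period have mean $\zeta$.

The four quadrants have
$$K_\Sigma=\mathsf E\begin{pmatrix}\pi/4&\pm1/2\\ \pm1/2&\pi/4\end{pmatrix},$$
with each sign occurring twice. Around a slit, each quadrant occurs once for each parity. So the four matrices $M_h$ around a slit sum to $\mu I$, where $\mu=32\pi/((\pi^2-4)\mathsf E)$.

Every hinge borders exactly one even slit. The rule for springs in series and convexity give $8Q\ge|\zeta|^2/\mu$. For equality, take $\tau=0$ and give each edge, oriented counterclockwise around its even slit, the value $M_h\zeta/\mu$. This field has curl $-\zeta$ on odd slits, as required. Thus
$$Q=\frac{(\pi^2-4)\mathsf E}{64\pi}|\partial_2a-i\partial_1b|^2.$$

If $y$ is not affine, then $0<|y'|<1$ a.e. Write locally $a=e^{i(\gamma-\vartheta)}$ and $b=e^{i(\gamma+\vartheta)}$, so that $y'=e^{i\gamma}\cos\vartheta$. The Cauchy–Riemann equations read $\partial_1\gamma=\tan\vartheta\,\partial_2\vartheta$ and $\partial_2\gamma=-\tan\vartheta\,\partial_1\vartheta$. They give
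$$\partial_2a-i\partial_1b=e^{i\gamma}\frac{\cos2\vartheta}{\cos\vartheta}(\partial_1\vartheta-i\partial_2\vartheta),\qquad|y''|=|\sin\vartheta|\,|\nabla\vartheta|.$$
Formula (6) follows. ∎

## 7. Proof of Theorem 2

Throughout, $s=\sqrt{1-|a|^2}$ and $t=\sqrt{1-|b|^2}$.

**Necessity.** By (15) and Proposition 5(a), $\nabla y_\varepsilon-F(a_\varepsilon,b_\varepsilon)\to0$ in $L^2_{\rm loc}$, and $y_\varepsilon\rightharpoonup y$ in $H^1_{\rm loc}$. Along a subsequence, let $a$, $b$ and $\zeta$ be the weak-* limits of $a_\varepsilon$, $b_\varepsilon$ and $\overline{(a_\varepsilon-a)}(b_\varepsilon-b)$.

Then $\nabla y=F(a,b)$. The weak limits of $|a_\varepsilon-a|^2$ and $|b_\varepsilon-b|^2$ are $s^2$ and $t^2$, so $|\zeta|\le st$. Since $\det\nabla y_\varepsilon\to\det\nabla y$ in distributions,
$$s^2\det\mathsf A+t^2\det\mathsf B+2\operatorname{Re}(\nu\zeta)=0.$$
This gives (7).

**Every point of $\widehat{\mathcal K}$ is a simple laminate of mechanisms.** Assume (7). By choosing their relative phase, we find $u,v\in\mathbb C$ with $|u|=s$, $|v|=t$ and $\det F(u,v)=0$.

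Next multiply $u$ and $v$ by a common phase so that $\operatorname{Re}(t^2\bar au-s^2\bar bv)=0$. Then there is a real $\mu$ such that, for all real $r$,
$$|a+ru|^2-1=s^2(r^2+2\mu r-1),\qquad|b+rv|^2-1=t^2(r^2+2\mu r-1).$$
The common factor has roots $r_-<0<r_+$. So $F(a,b)$ lies between the matrices $F(a+r_\pm u,b+r_\pm v)\in\mathcal K$, whose difference has rank at most one.

If $\mathsf A$ is a complex multiple of $I$, then $\mathcal K$ consists of conformal matrices and has no rank-one connections. So $\widehat{\mathcal K}=\mathcal K$.

Otherwise $F:\mathbb C^2\to\mathbb R^{2\times2}$ is bijective. Choose a small $(u,v)\ne0$ with $\det F(u,v)=0$, and choose $(a,b)$ with $s=|u|$ and $t=|v|$. Then $F(a,b)\in\widehat{\mathcal K}\setminus\mathcal K$.

**Sufficiency.** First let $y$ be smooth near $\overline\Omega$. Let $a,b$ be $S^1$-valued and constant on the squares of a grid. Take $R_k=m_k$ and $t_k=\varepsilon^{-1}y+(a-b)\pi_k$, evaluated at $\varepsilon c_k$.

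By (2), $|g_h|\le C|\nabla y-F(a,b)|(\varepsilon x_h)+O(\varepsilon)$ away from the grid lines. The $O(1/\varepsilon)$ hinges near those lines have bounded gaps. Fill in the hinges using (14). Since $L\delta^2\to0$, we obtain $u_\varepsilon\to y$ with
$$\limsup L\mathcal E_\varepsilon(u_\varepsilon)\le C\int_\Omega|\nabla y-F(a,b)|^2.$$
By refining the grid, the last integral can be made arbitrarily close to $\int_\Omega\operatorname{dist}^2(\nabla y,\mathcal K)$.

Now suppose $\nabla y\in\widehat{\mathcal K}$ a.e. After a dilation, this holds near $\overline\Omega$. By the laminate property, the quasiconvex envelope of $\operatorname{dist}^2(\cdot,\mathcal K)$ vanishes on $\widehat{\mathcal K}$. The relaxation theorem for integrands of quadratic growth [4, Chapter 9], followed by smoothing, gives smooth $y_j\to y$ in $L^2$ with $\int_\Omega\operatorname{dist}^2(\nabla y_j,\mathcal K)\to0$. A diagonal argument finishes the proof. ∎

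## 8. Proof of Theorem 3

The stiff squares form a pattern with $\mathsf A=\lambda I$ and $\mathsf B=(1-\lambda)I$.

**Part 1.** Let $u_\varepsilon$ have bounded energy. Along a subsequence, $u_\varepsilon\rightharpoonup y$ in $W^{1,p}$. Put $v(x)=u_\varepsilon(\varepsilon x)/\varepsilon$. Rigidity in $L^p$ gives rigid motions with
$$\|v-\rho_k\|^p_{W^{1,p}(P_k)}\le C\int_{P_k}\operatorname{dist}^p(\nabla v,SO(2)).$$
Since $p>2$, the map $v$ is continuous at the hinges. Morrey's inequality yields $\varepsilon^2\sum_h|g_h|^p\le C\varepsilon^\beta$. By Hölder's inequality, $\gamma_\varepsilon\le C\varepsilon^{\beta/p}=o(\varepsilon)$.

So Proposition 5(b) applies with $G=0$. By Proposition 5(c), $a$ and $b$ are constant, and $\nabla y=\lambda a+(1-\lambda)b$.

For a soft rectangle $S_n$, let $F_n$ be the linear map sending $s_n\mapsto m_ns_n$ and $s_n'\mapsto m_{n+e_1}s_n'$. It is $(ae_1|be_2)$ or $(be_1|ae_2)$, according to the type of the rectangle. Let $\mu_n^p$ be the sum of $\int_{P_k}|\nabla v-m_k|^p$ over the four adjacent squares. For $U\Subset\Omega$, we have $\varepsilon^2\sum_{\varepsilon S_n\subset U}\mu_n^p\to0$.

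Up to one additive constant, $v-F_nx$ has norm at most $C\mu_n$ in $W^{1-1/p,p}$ of each side of $S_n$. It is continuous at the corners. For $p>2$, such data are exactly the traces of $W^{1,p}(S_n)$ [8, Theorem 1.5.2.3]. So they have an extension with $W^{1,p}$ norm at most $C\mu_n$. Integrals of minors depend only on boundary values. Hence
$$\Big|\int_{S_n}(\nabla v,\det\nabla v)-|S_n|(F_n,\det F_n)\Big|\le C(\mu_n+\mu_n^2).$$
The mean of $(\nabla u_\varepsilon,\det\nabla u_\varepsilon)$ over the rectangles of either type in $U$ therefore converges to $(F_n,\det F_n)$.

Orientation preservation gives $a\cdot b=\det F_n\ge0$. Jensen's inequality for the polyconvex function $W_{\rm soft}^{\rm qc}$, followed by $U\uparrow\Omega$, gives the stated lower bound. The recovery sequences of [5, Section 2.3] are rigid on the stiff squares, so they give the matching upper bound for every $\beta$.

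**Part 2.** Near $\overline\Omega$, define smooth functions $\theta\in(0,\pi/2)$ and $a,b\in S^1$ by
$$|y'|=|\lambda+(1-\lambda)e^{i\theta}|,\qquad a=\frac{y'}{\lambda+(1-\lambda)e^{i\theta}},\qquad b=ae^{i\theta}.$$
Let $\phi$ be $1$-periodic with $\phi'=\mathbf 1_{(0,\lambda)}-\lambda$ on $(0,1)$. Up to subtracting its mean, set
$$u_\varepsilon=y+\varepsilon(a-b)\big(\phi(x_1/\varepsilon)+i\phi(x_2/\varepsilon)\big).$$
Up to a uniform error $O(\varepsilon)$, the gradient $\nabla u_\varepsilon$ equals $a$ or $b$ on the stiff squares. On the soft rectangles it equals $(ae_1|be_2)$ or $(be_1|ae_2)$, and these matrices have determinant $\cos\theta\ge c>0$. So $u_\varepsilon$ preserves orientation, and its energy is at most $C(1+\varepsilon^{p-\beta})$.

It remains to check injectivity. Suppose $u_\varepsilon(x)=u_\varepsilon(x')$. Since $y$ is bi-Lipschitz on $\overline\Omega$, we have $|x-x'|\le C\varepsilon$. Let $R=a(x)e^{i\theta(x)/2}$. On a ball of radius $2C\varepsilon$ about $x$, the symmetric part of $\bar R\nabla u_\varepsilon$ is at least
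$$\big(\cos\tfrac{\theta(x)}2-\sin\tfrac{\theta(x)}2-O(\varepsilon)\big)I,$$
which is positive definite for small $\varepsilon$. So $\bar Ru_\varepsilon$ is strictly monotone there, and $x=x'$. The area formula now gives the Ciarlet–Nečas condition. ∎

## References

1. A. I. Bobenko, C. Mercat, M. Schmies, *Conformal structures and period matrices of polyhedral surfaces*, arXiv:0909.1305.
2. S. Conti, B. Schweizer, *Rigidity and Gamma convergence for solid-solid phase transitions with SO(2) invariance*, Comm. Pure Appl. Math. 59 (2006).
3. M. Czajkowski, C. Coulais, M. van Hecke, D. Z. Rocklin, *Conformal elasticity of mechanism-based metamaterials*, Nat. Commun. 13 (2022); arXiv:2103.12683.
4. B. Dacorogna, *Direct Methods in the Calculus of Variations*, 2nd ed., Springer, 2008.
5. W.-P. Düll, D. Engl, C. Kreisbeck, *A variational perspective on auxetic metamaterials of checkerboard-type*, arXiv:2303.16159.
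6. D. Engl, P. Plucinsky, I. Tobasco, *Variational derivation of the Flamant solution for a nonlinear elastic wedge*, arXiv:2605.17485.
7. G. Friesecke, R. D. James, S. Müller, *A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity*, Comm. Pure Appl. Math. 55 (2002).
8. P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
9. X. Li, R. V. Kohn, *A nonlinear homogenization-based perspective on the soft modes and effective energies of some conformal metamaterials*, arXiv:2509.16907.
10. M. Skopenkov, *The boundary value problem for discrete analytic functions*, arXiv:1110.6737.
11. Y. Zheng, I. Niloy, P. Celli, I. Tobasco, P. Plucinsky, *Continuum field theory for the deformations of planar kirigami*, Phys. Rev. Lett. 128 (2022), 208003.
12. Y. Zheng, I. Niloy, I. Tobasco, P. Celli, P. Plucinsky, *Modelling planar kirigami metamaterials as generalized elastic continua*, arXiv:2206.00153.
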